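\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\p}{\partial}

\begin{document}

\title{Short collars and fill-ins with nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jauregui, Miao and Tam determined when the Shi--Tam inequality gives the exact threshold for filling in a $2$-sphere with nonnegative scalar curvature. We give a short proof of their theorem and of its stronger, uniform version. The asymptotically flat extensions in their argument are replaced by one thin collar, whose metric is given by a formula.
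\end{abstract}

\maketitle

\section{Introduction}

A time-symmetric region in a spacetime with nonnegative energy density is a compact $3$-manifold of nonnegative scalar curvature. The quasi-local masses of Bartnik \cite{Bartnik89} and of Brown and York \cite{BY} measure such a region by the metric and mean curvature of its boundary. This raises the question of which boundary data can occur.

We use the terminology of \cite{Jauregui,JMT}. Metrics and functions are smooth, and the unit ball in $\R^3$ has boundary mean curvature $2$.

\begin{definition}
\emph{Bartnik data} $(\Sigma,\gamma,H)$ consist of a $2$-sphere $\Sigma$, a metric $\gamma$ with positive Gaussian curvature, and a function $H>0$. A \emph{fill-in} of these data is a compact Riemannian $3$-manifold $(\Omega,g)$ with scalar curvature $R(g)\ge0$, such that one boundary component is $(\Sigma,\gamma)$, with mean curvature $H$, and any other boundary components are minimal.
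\end{definition}

By the solution of the Weyl problem, $(\Sigma,\gamma)$ is isometric to a strictly convex surface in $\R^3$, unique up to congruence. Let $H_0$ be the mean curvature of this surface. The basic obstruction to fill-ins is the following.

\begin{thm}[Shi--Tam \cite{ShiTam}]\label{thm-ST}
If Bartnik data $(\Sigma,\gamma,H)$ have a fill-in, then
\begin{equation}\label{eq-ST}
\int_\Sigma H\,dv_\gamma\le\int_\Sigma H_0\,dv_\gamma .
\end{equation}
\end{thm}

For this form of the statement, in which minimal boundary components are allowed, see \cite[Section 3]{Jauregui}. In the same paper Jauregui introduced the positive number
\[
\lambda_0=\sup\{\lambda>0 : (\Sigma,\gamma,\lambda H)\text{ has a fill-in}\}.
\]
Theorem \ref{thm-ST} gives
\begin{equation}\label{eq-bound}
\lambda_0\le\frac{\int_\Sigma H_0\,dv_\gamma}{\int_\Sigma H\,dv_\gamma}.
\end{equation}
Our purpose is to reprove the main theorem of Jauregui, Miao and Tam, which decides when this bound is attained.

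\begin{thm}[{\cite[Theorem 2]{JMT}}]\label{thm-main}
For any Bartnik data $(\Sigma,\gamma,H)$, equality holds in \eqref{eq-bound} if and only if $H/H_0$ is constant.
\end{thm}

We deduce it from the stronger form that they also obtained.

\begin{thm}[{\cite[Theorem 3]{JMT}}]\label{thm-gap}
Let $(\Sigma,\gamma,H)$ be Bartnik data with
\begin{equation}\label{eq-hyp}
\int_\Sigma H\,dv_\gamma=\int_\Sigma H_0\,dv_\gamma,\qquad H\not\equiv H_0 .
\end{equation}
Then there is $\epsilon>0$, depending only on $(\Sigma,\gamma,H)$, such that $(\Sigma,\gamma,\tilde H)$ has no fill-in whenever $\tilde H>H-\epsilon$.
\end{thm}

The supremum $\lambda_0$ need not be attained a priori, so these results do not follow by applying the rigidity case of the Shi--Tam theorem to an extremal fill-in. One needs a gain that is the same for all fill-ins.

In \cite{JMT} the gain is found at infinity. The data are extended to a scalar-flat, asymptotically flat manifold by solving a quasilinear parabolic equation for all time. A comparison principle, asymptotic expansions and a Gronwall argument show that the mass of the extension is continuous and strictly monotone in $H$. The positive mass theorem with corners \cite{Miao,ShiTam} then completes the proof.

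We find the gain next to $\Sigma$. Under \eqref{eq-hyp}, we write down a thin collar of positive scalar curvature whose inner mean curvature is slightly less than $H$, and whose outer boundary violates \eqref{eq-ST}. No fill-in can be attached to such a collar. The construction involves no evolution equation, no asymptotic analysis and no ADM mass. We quote two results: the inequality of Theorem \ref{thm-ST}, without its rigidity case, and a standard way of smoothing a corner (Theorem \ref{thm-BMN}).

The ingredients have the following origins. Metrics of the form $u^2dr^2+\gamma_r$ were used by Bartnik \cite{Bartnik93} and by Shi and Tam. The identity \eqref{eq-var} below is the computation behind the monotonicity formula \cite[Lemma 4.2]{ShiTam}, which is also the source of the strict inequality in \cite{JMT}. Bounds on total mean curvature have been obtained by attaching necks to fill-ins in \cite{SWW,WW}, where the necks come from the parabolic equation. Explicit collars appear in work on the Bartnik mass \cite{MS}, and the perturbations in Lemma \ref{lem-glue} are of the kind used in \cite{Jauregui}. What we add is the observation that a collar prescribed to first order in $r$ is enough for Theorems \ref{thm-main} and \ref{thm-gap}. The further results of \cite{JMT}, on zero-mass and static extensions, are neither used nor reproved here.

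Section \ref{sec-collar} constructs the collar. In Section \ref{sec-apps} we attach it to a fill-in and prove the two theorems.

\section{Construction of the collar}\label{sec-collar}

Regard $(\Sigma,\gamma)$ as a strictly convex surface $\Sigma_0\subset\R^3$, and let $\Sigma_r$ be the outer parallel surface at distance $r$. The exterior of $\Sigma_0$ is then $\Sigma\times[0,\infty)$, with Euclidean metric $dr^2+\gamma_r$ and $\gamma_0=\gamma$. Each $\Sigma_r$ is strictly convex. We write $H_r$, $K_r$, $\Delta_r$ and $d\sigma_r$ for its Euclidean mean curvature, Gaussian curvature, Laplacian and area form.

For a positive function $u$ on $\Sigma\times[0,\delta]$, put
\[
g_u=u^2dr^2+\gamma_r,\qquad h=H_r/u .
\]
With respect to $g_u$ and the unit normal $\nu=u^{-1}\p_r$, the second fundamental form $A$ of $\Sigma_r$ is $u^{-1}$ times the Euclidean one. Hence $\Sigma_r$ has mean curvature $h$, and $\det A=u^{-2}K_r$.

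\begin{lemma}\label{lem-var}
For every such $u$,
\begin{equation}\label{eq-var}
\frac{\p}{\p r}\,(h\,d\sigma_r)=\Big[K_r\,(u+u^{-1})-\Delta_r u-\tfrac12\,u\,R(g_u)\Big]\,d\sigma_r .
\end{equation}
\end{lemma}

\begin{proof}
The surfaces $\Sigma_r$ move with normal speed $u$, so
\[
\p_r\,d\sigma_r=uh\,d\sigma_r,\qquad
\p_r h=-\Delta_r u-\big(|A|^2+\Ric(\nu,\nu)\big)u .
\]
Since $h^2-|A|^2=2\det A$, these give
\[
\p_r(h\,d\sigma_r)=\big[-\Delta_r u+u\big(2\det A-\Ric(\nu,\nu)\big)\big]\,d\sigma_r .
\]
Now substitute the Gauss equation $\Ric(\nu,\nu)=\frac12R(g_u)-K_r+\det A$ and use $\det A=u^{-2}K_r$.
\end{proof}

Taking $u=1$ and using the Gauss--Bonnet theorem, we recover the classical formula
\begin{equation}\label{eq-steiner}
\int_\Sigma H_r\,d\sigma_r=\int_\Sigma H_0\,d\sigma_0+8\pi r .
\end{equation}
If $u\not\equiv1$, the inequality $u+u^{-1}\ge2$ produces a surplus in \eqref{eq-var}. We spend half of it on making the scalar curvature positive, and keep the other half.

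\begin{prop}\label{prop-collar}
Suppose the Bartnik data $(\Sigma,\gamma,H)$ satisfy \eqref{eq-hyp}. Then there are $\delta>0$, $\theta\in(0,1)$ and a positive function $u$ on $\Sigma\times[0,\delta]$ such that
\begin{enumerate}
\item[(i)] $R(g_u)>0$;
\item[(ii)] $\displaystyle\int_\Sigma h(\cdot,\delta)\,d\sigma_\delta>\int_\Sigma H_\delta\,d\sigma_\delta$;
\item[(iii)] $h(\cdot,0)=\theta H$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f=H_0/H$, and let $|\Sigma|$ be the area of $(\Sigma,\gamma)$. Define
\[
c=\frac1{2|\Sigma|}\int_\Sigma K_0\,(f+f^{-1}-2)\,d\sigma_0,\qquad
\psi=K_0\,(f+f^{-1})-\Delta_0f-c .
\]
Then $c>0$, because $K_0>0$ and $f\not\equiv1$. By Gauss--Bonnet,
\[
\int_\Sigma\psi\,d\sigma_0=8\pi+c|\Sigma| .
\]
For small $r\ge0$, define positive functions $h$ and $u$ by
\begin{equation}\label{eq-def}
h\,d\sigma_r=(H+r\psi)\,d\sigma_0,\qquad u=H_r/h .
\end{equation}
At $r=0$ we have $h=H$ and $u=f$, and the left side of \eqref{eq-var} is $\psi\,d\sigma_0$. Therefore $R(g_u)=2c/f>0$ along $\Sigma_0$. By compactness, (i) holds on $\Sigma\times[0,\delta]$ for some $\delta>0$. By \eqref{eq-def}, \eqref{eq-hyp} and \eqref{eq-steiner},
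\[
\int_\Sigma h(\cdot,\delta)\,d\sigma_\delta
=\int_\Sigma H\,d\sigma_0+8\pi\delta+c\delta|\Sigma|
=\int_\Sigma H_\delta\,d\sigma_\delta+c\delta|\Sigma| ,
\]
which gives (ii).

Finally, keep $\delta$ fixed and replace $u$ by $u/\theta$. This replaces $h$ by $\theta h$, so (iii) holds. Since the collar is compact, the strict inequalities (i) and (ii) persist if $\theta<1$ is close enough to $1$.
\end{proof}

\section{Applications to fill-ins}\label{sec-apps}

To attach the collar we use the following result.

\begin{thm}[Brendle--Marques--Neves {\cite[Theorem 5]{BMN}}]\label{thm-BMN}
Let $(\Omega,g)$ be a compact Riemannian manifold, $\Sigma$ a component of $\p\Omega$, and $\tilde g$ a metric on a neighborhood $U$ of $\Sigma$. Suppose that $g$ and $\tilde g$ have positive scalar curvature, that $g=\tilde g$ at each point of $\Sigma$, and that the mean curvature of $\Sigma$ is strictly larger for $g$ than for $\tilde g$. Then $\Omega$ has a metric of positive scalar curvature which equals $\tilde g$ near $\Sigma$ and equals $g$ outside $U$.
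\end{thm}

\begin{remark}
In \cite{BMN} this is stated for the whole boundary, with the lower bound $\min\{R(g),R(\tilde g)\}-\varepsilon$ on the new scalar curvature, for any $\varepsilon>0$. The metric is changed only in an arbitrarily small neighborhood of the boundary, so one component can be treated by itself. Taking $\varepsilon$ small gives the form above.
\end{remark}

\begin{lemma}\label{lem-glue}
Suppose $R(g_u)>0$ on $\Sigma\times[0,\delta]$, and $(\Sigma,\gamma,\tilde H)$ has a fill-in for some $\tilde H>h(\cdot,0)$. Then $(\Sigma,\gamma_\delta,h(\cdot,\delta))$ has a fill-in.
\end{lemma}

\begin{proof}
Let $(\Omega,g)$ be the given fill-in, which we may take to be connected, and let $\nu$ be its outward unit normal. Solve
\[
\Delta_g v=-1\ \text{ in }\Omega,\qquad v=0\ \text{ on }\Sigma,\qquad
\p_\nu v=0\ \text{ on }\p\Omega\setminus\Sigma .
\]
For small $t>0$, the metric $g'=(1+tv)^4g$ satisfies
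\[
R(g')=(1+tv)^{-5}\big[8t+(1+tv)R(g)\big]>0 .
\]
It induces $\gamma$ on $\Sigma$, keeps $\p\Omega\setminus\Sigma$ minimal, and gives $\Sigma$ the mean curvature $\tilde H+4t\,\p_\nu v>h(\cdot,0)$.

Extend $g_u$ smoothly to $\Sigma\times(-\eta,\delta]$, with $\eta>0$ so small that its scalar curvature stays positive. After shrinking $\eta$, identify $\Sigma\times(-\eta,0]$ with a neighborhood $U$ of $\Sigma$ in $\Omega$, disjoint from the rest of $\p\Omega$, by
\[
(x,r)\longmapsto\exp^{g'}_x\big(r\,u(x,0)\,\nu\big).
\]
Along $\Sigma$ we have $\p_r=u\nu$, so $g'=g_u$ there. Theorem \ref{thm-BMN} gives a metric of positive scalar curvature on $\Omega$ which equals $g_u$ near $\Sigma$ and $g'$ outside $U$. It continues smoothly as $g_u$ over the collar, and $\Omega\cup(\Sigma\times[0,\delta])$ is the required fill-in.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
Take $\delta$, $\theta$ and $u$ from Proposition \ref{prop-collar}, and set
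\[
\epsilon=(1-\theta)\min_\Sigma H .
\]
If $\tilde H>H-\epsilon$, then $\tilde H>\theta H=h(\cdot,0)$. By Lemma \ref{lem-glue}, a fill-in of $(\Sigma,\gamma,\tilde H)$ would yield a fill-in of the Bartnik data $(\Sigma,\gamma_\delta,h(\cdot,\delta))$. The Euclidean embedding of $(\Sigma,\gamma_\delta)$ is $\Sigma_\delta$, with mean curvature $H_\delta$. Thus Proposition \ref{prop-collar}(ii) contradicts Theorem \ref{thm-ST}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $k$ be the right side of \eqref{eq-bound}. If $H/H_0$ is constant, then $kH=H_0$, and the convex body bounded by $\Sigma_0$ is a fill-in of $(\Sigma,\gamma,kH)$. Hence $\lambda_0\ge k$, and equality holds in \eqref{eq-bound}.

Otherwise $(\Sigma,\gamma,kH)$ satisfies \eqref{eq-hyp}. Let $\epsilon$ be the constant that Theorem \ref{thm-gap} provides for these data. Every $\lambda>k-\epsilon/\max_\Sigma H$ satisfies $\lambda H>kH-\epsilon$, so $(\Sigma,\gamma,\lambda H)$ has no fill-in. Therefore $\lambda_0\le k-\epsilon/\max_\Sigma H<k$.
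\end{proof}

\end{document}
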